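\documentclass[11pt]{amsart}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\avg}[2]{\left\langle #1\right\rangle_{#2}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
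\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{introprop}[introtheorem]{Proposition}

\begin{document}

\blfootnote{2020 \textit{Mathematics Subject Classification}: 16R10, 16R30, 20C30.

\textit{Key words and phrases}: polynomial identity, codimension, trace identity, Plancherel measure}

\title{Codimensions of large matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We show that in characteristic zero the $m$th codimension of the algebra of $n\times n$ matrices is asymptotic to the number of permutations of $m+1$ letters with no increasing subsequence of length $n+1$, uniformly in the range $m\geq(\frac14+\varepsilon)n^2$. This extends a theorem of Regev, who proved the same formula for fixed $n$. The constant $\frac14$ is sharp: for $m\leq(\frac14-\varepsilon)n^2$ the codimension is asymptotic to $m!$. We use a product formula for cycle counts compressed to a two-sided ideal in the group algebra of the symmetric group.
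\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The codimensions of an algebra measure how many polynomial identities it satisfies. They were introduced by Regev \cite{Reg72}, and their growth has become one of the main tools in the study of such identities (see \cite{GZ05}). The central examples are the matrix algebras $M_n=M_n(\kk)$ over a field $\kk$ of characteristic zero. The codimensions of $M_2$ were computed in \cite{Pro84}, but no formula is known for any $n\geq 3$.

The $m$th \emph{codimension} of $M_n$ is
\begin{equation*}
    c_m(M_n)=\dim_{\kk}\operatorname{span}\{x_{\sigma(1)}\cdots x_{\sigma(m)}\mid \sigma\in S_m\},
\end{equation*}

\noindent where each monomial is regarded as a multilinear map $M_n^m\to M_n$. The problem becomes much easier if traces of monomials are allowed as coefficients. By work of Procesi \cite{Pro76} and Razmyslov \cite{Raz74}, the resulting \emph{trace codimension} equals $t_{m+1}(n)$, where
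\begin{equation}
    t_m(n)=\sum_{\lambda\vdash m,\ \ell(\lambda)\leq n}d_{\lambda}^2.
\end{equation}

\noindent Here $\ell(\lambda)$ is the number of rows of $\lambda$ and $d_{\lambda}$ is the dimension of the irreducible $S_m$-module $S^{\lambda}$. By \cite{Sch61}, $t_m(n)$ also counts the permutations in $S_m$ with no increasing subsequence of length $n+1$.

Regev \cite{Reg84} proved that for \emph{fixed} $n$,
\begin{equation}\label{eq:Regev}
    c_m(M_n)\sim t_{m+1}(n)\qquad\text{as }m\to\infty,
\end{equation}

\noindent and by \cite{Reg81} the right hand side is asymptotic to a constant multiple of $m^{(1-n^2)/2}n^{2m}$. The proof rests on a theorem of Formanek \cite{For84}: the $S_m$-modules underlying the two sides contain $S^{\lambda}$ with the same multiplicity whenever $\lambda_{n^2}\geq 2$. This leaves open how large $m$ has to be, in terms of $n$, for \eqref{eq:Regev} to hold. For instance, Formanek's comparison says nothing when $m<2n^2$. To our knowledge \eqref{eq:Regev} has not been established in any range where $m$ is of order $n^2$.

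In this paper we find the threshold for \eqref{eq:Regev} and determine the codimensions asymptotically on both sides of it:

\begin{introtheorem}\label{thm:main}
    Fix $\varepsilon>0$. As $m\to\infty$ we have, uniformly in $n\geq 1$,
    \begin{equation}\label{eq:main}
        c_m(M_n)\sim
        \begin{cases}
            m! & \text{if } m\leq(\tfrac14-\varepsilon)n^2,\\
            t_{m+1}(n) & \text{if } m\geq(\tfrac14+\varepsilon)n^2.
        \end{cases}
    \end{equation}
\end{introtheorem}

\noindent The first case follows quickly from known results, and the content of the theorem lies in the second. In the first range $t_{m+1}(n)\sim(m+1)!$, so the ratio $c_m(M_n)/t_{m+1}(n)$ tends to $0$ below the threshold and to $1$ above it. We make no claim about the window $m=(\frac14+o(1))n^2$; see Remark~\ref{rem:window}.

The theorem also describes how the growth rate $m$ of the free algebra turns into the growth rate $n^2$ in Regev's formula:

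\begin{introcor}\label{cor:ratio}
    Fix $\varepsilon>0$. As $m\to\infty$ we have, uniformly in the range $m\geq(\frac14+\varepsilon)n^2$,
    \begin{equation*}
        \frac{c_{m+1}(M_n)}{c_m(M_n)}\sim\left(\frac{4mn}{4m+n^2}\right)^2.
    \end{equation*}
\end{introcor}

In the language of invariant theory, Theorem~\ref{thm:main} says that above the threshold single traces span almost all multilinear invariants of $n\times n$ matrices. This complements Razmyslov's theorem \cite{Raz74}, recently sharpened by Goel \cite{Goe26}, that in degrees above $n^2$ all invariants are spanned by products of two or more traces. The numbers $t_m(n)$ themselves change behaviour at $m=n^2/4$ (\cite{LS77}, \cite{VK77}); this is the Gross--Witten transition \cite{GW80}, as explained in \cite{Joh98}.

We work throughout in the group algebra $\CC S_m$, with the permutations as an orthonormal basis. Let $P$ be the orthogonal projection onto the sum of the blocks with at most $n$ rows, and let functions on $S_m$ act by pointwise multiplication. Write $N_k(\sigma)$ for the number of $k$-cycles of $\sigma$, and for a real sequence $a=(a_1,a_2,\ldots)$ define a function
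\begin{equation}\label{eq:Da}
    D_a=\prod_{k\geq1}(1+a_k)^{N_k}.
\end{equation}

\noindent These functions are closed under multiplication. Our main tool says that their compressions $PD_aP$ are asymptotically closed under multiplication too, but with a deformed product.

\begin{introprop}\label{prop:product}
    Suppose that $m\to\infty$ and $m/n^2\to\kappa$ with $\frac14<\kappa<\infty$, and set $p=16\kappa/(4\kappa+1)^2$. Let $a$ and $b$ be fixed real sequences which decay exponentially, and define
    \begin{equation*}
        (a*b)_k=a_k+b_k+p^ka_kb_k.
    \end{equation*}

    \noindent Then the trace norm of $PD_aPD_bP-PD_{a*b}P$ is $o(t_m(n))$.
\end{introprop}

\noindent The formula has the shape of Wick's rule for normally ordered exponentials, with one pair of creation and annihilation operators for each cycle and commutator $p^k$ for a cycle of length $k$.

We now sketch how Theorem~\ref{thm:main} follows. Let $Q$ be the indicator function of the $m$-cycles. Then $c_{m-1}(M_n)$ is the rank of $PQP$ and $t_m(n)$ is the rank of $P$, so we must show that $PQP$ has a small kernel on the image of $P$. The standard approach would be to show that $mPQP$ is close to $P$ in the normalized Hilbert--Schmidt norm. The square of this distance tends to $p/(1-p)$, so the approach succeeds only when $m/n^2\to\infty$.

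Instead we expand $mQ$ in hook characters and show that $mPQP$ is close to the compression of $\det(1-y\sigma)/(1-y)$ for $y$ slightly less than $1$. Up to a scalar this function has the form \eqref{eq:Da}. Since $p<1$, Proposition~\ref{prop:product} provides an approximate inverse for its compression. As $y\to1$ the norm of the inverse grows more slowly than the error of approximation decays, and this bounds the kernel.

Section~\ref{sec:prelim} collects background on trace identities and increasing subsequences. In Section~\ref{sec:growth} we study random Young diagrams with at most $n$ rows, which is where the number $p$ arises. In Section~\ref{sec:hooks} we approximate $mPQP$, and in Section~\ref{sec:product} we prove Proposition~\ref{prop:product}. Theorem~\ref{thm:main} and Corollary~\ref{cor:ratio} are proved in Section~\ref{sec:proof}.

\subsubsection*{Conventions}

Codimensions are ranks of integer matrices, so we take $\kk=\CC$. We usually suppress $n$ and write $t_m=t_m(n)$ and $u_m=t_m/m!$. We write $[1,m]=\{1,\ldots,m\}$ and $(m)_s=m(m-1)\cdots(m-s+1)$, and we set $0^0=1$. Permutations are composed from right to left, and $S_{m-s}\leq S_m$ is the subgroup fixing the last $s$ letters. The character of $S^{\lambda}$ is $\chi_{\lambda}$ and the transpose of $\lambda$ is $\lambda'$. The symbol $\EE$ denotes the average over $\sigma\in S_m$ with respect to the uniform measure.

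\section{Trace identities and increasing subsequences}\label{sec:prelim}

In this section we express the codimension as the rank of an operator and state the results on random permutations that we need.

\subsection{Long cycles}

For a finite set $I$, let $H_I$ be the group algebra of the symmetric group $S_I$, regarded as the Hilbert space of functions on $S_I$. Write $H_m=H_{[1,m]}$. Let $Y_m$ be the set of partitions of $m$ with at most $n$ rows. The projection $P$ on $H_m$ is convolution with the real class function
\begin{equation}
    e_m=\frac{1}{m!}\sum_{\lambda\in Y_m}d_{\lambda}\chi_{\lambda}.
\end{equation}

\noindent So its matrix entries are $e_m(\sigma^{-1}\sigma')$, its diagonal entries all equal $u_m$, and its rank is $t_m$. Its image is spanned by the matrix coefficients of the $S^{\lambda}$ with $\lambda\in Y_m$. We also write $P$ for the corresponding projection on any $H_I$, always with the same $n$.

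\begin{lemma}\label{lem:rank}
    We have $c_{m-1}(M_n)=\rk(QP)$, and
    \begin{equation}\label{eq:trivial}
        t_m/m\leq c_{m-1}(M_n)\leq\min\{(m-1)!,\,t_m\}.
    \end{equation}
\end{lemma}

\begin{proof}
    The trace form on $M_n$ is non-degenerate, so $c_{m-1}(M_n)$ is the dimension of the span of the functions $\tr(x_{\sigma(1)}\cdots x_{\sigma(m-1)}x_m)$. Under the trace form on $M_n^{\otimes m}=\End((\CC^n)^{\otimes m})$, these functions correspond to the $m$-cycles acting on $(\CC^n)^{\otimes m}$. By Schur--Weyl duality the kernel of the action of $\CC S_m$ is the kernel of $P$. Hence $c_{m-1}(M_n)=\rk(PQ)=\rk(QP)$.

    The upper bound follows. The eigenvalues of $PQP$ lie in $[0,1]$, so its rank is at least its trace, which is $u_m(m-1)!=t_m/m$.
\end{proof}

\subsection{Norms}

We normalize all traces by $t_m$. For an operator $X$ between any two finite-dimensional Hilbert spaces and $r\geq1$, set
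\begin{equation}
    \|X\|_r=\big(t_m^{-1}\Tr\,(X^*X)^{r/2}\big)^{1/r},
\end{equation}

\noindent and for an endomorphism set $\tau(X)=t_m^{-1}\Tr X$. These Schatten norms satisfy H\"older's inequality, and $|\tau(X)|\leq\|X\|_1$. Since the diagonal of $P$ is constant, any real function $\phi$ on $S_m$ satisfies
\begin{equation}\label{eq:norms}
    \tau(P\phi)=\EE\,\phi,\qquad\|P\phi P\|_1\leq\EE\,|\phi|,\qquad\|P\phi P\|_2^2\leq\|\phi P\|_2^2=\EE\,\phi^2.
\end{equation}

\noindent For the middle statement, split $\phi$ into its positive and negative parts.

\subsection{Increasing subsequences}

The number $u_m$ is the probability that a uniformly random element of $S_m$ has no increasing subsequence of length $n+1$. It is weakly decreasing in $m$ and weakly increasing in $n$. For $0<x\leq2$ define
\begin{equation}
    h(x)=-\frac12+\frac{x^2}{8}+\log\frac{x}{2}-\Big(1+\frac{x^2}{4}\Big)\log\frac{2x^2}{4+x^2}.
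\end{equation}

\begin{theorem}\label{thm:LIS}
    Let $m\to\infty$.
    \begin{enumerate}[label=(\roman*)]
        \item\label{item:upper} \cite{VK77} If $\liminf n/\sqrt{m}>2$ then $u_m\to1$.
        \item\label{item:lower} \cite{LS77}, \cite{DZ99} If $n/\sqrt{m}\to x$ with $0<x<2$ then $m^{-1}\log u_m\to-2h(x)$.
    \end{enumerate}
\end{theorem}

\noindent Part~\ref{item:lower} is usually stated with the bound $x\sqrt m$ in place of $n$; the version above follows by monotonicity in $n$ and continuity of $h$.

For $\kappa\geq\frac14$ set $\Psi(\kappa)=2\kappa\,h(\kappa^{-1/2})$. Then $\Psi(\frac14)=0$, and differentiating gives
\begin{equation}\label{eq:Psi}
    \Psi'(\kappa)=-\log\frac{16\kappa}{(4\kappa+1)^2}.
\end{equation}

\noindent In particular $h(x)>0$ for $x<2$. If $m/n^2\to\kappa\in(\frac14,\infty)$ then \ref{item:lower} reads $n^{-2}\log u_m\to-\Psi(\kappa)$.

\section{Young diagrams in a strip}\label{sec:growth}

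In this section we show that one step of the Plancherel growth process keeps a typical diagram in $Y_m$ inside the first $n$ rows with probability close to a constant $p<1$.

\begin{definition}
    A sequence of pairs $(m,n)$ is \emph{supercritical} if $m\to\infty$ and $m/n^2\to\kappa$ for some $\kappa\in(\frac14,\infty]$. We then set
    \begin{equation*}
        p=\frac{16\kappa}{(4\kappa+1)^2}\in[0,1),
    \end{equation*}

    \noindent with $p=0$ if $\kappa=\infty$.
\end{definition}

Until the end of Section~\ref{sec:product}, all limits are taken along a fixed supercritical sequence. Changing $m$ by a bounded amount gives another supercritical sequence with the same $\kappa$.

\subsection{Ratios}

\begin{lemma}\label{lem:ratio}
    For each $n$ the ratios $r_m=t_{m+1}/t_m$ are weakly increasing in $m$ and converge to $n^2$. Along a supercritical sequence, $u_{m+1}/u_m\to p$.
\end{lemma}

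\begin{proof}
    By Schur--Weyl duality, $t_m=\int_{U(n)}|\tr g|^{2m}\,dg$ (cf.\ \cite{Rai98}). So $r_m$ is weakly increasing by the Cauchy--Schwarz inequality, and its limit is $\max_g|\tr g|^2=n^2$. Since $u_{m+1}/u_m=r_m/(m+1)$, this settles the case $\kappa=\infty$.

    Suppose $\kappa<\infty$. Take $0<\eta<\kappa-\frac14$ and put $k=\lfloor\eta n^2\rfloor$. Monotonicity of the ratios gives
    \begin{equation*}
        \frac{u_{m+k}}{u_m}\geq\Big(\frac{r_m}{m+k}\Big)^k,\qquad\frac{u_m}{u_{m-k}}\leq\Big(\frac{r_m}{m-k}\Big)^k.
    \end{equation*}

    \noindent By Theorem~\ref{thm:LIS}\ref{item:lower}, every limit point of $\log(r_m/m)$ therefore lies between
    \begin{equation*}
        \log\Big(1-\frac{\eta}{\kappa}\Big)-\frac{\Psi(\kappa)-\Psi(\kappa-\eta)}{\eta}\quad\text{and}\quad\log\Big(1+\frac{\eta}{\kappa}\Big)-\frac{\Psi(\kappa+\eta)-\Psi(\kappa)}{\eta}.
    \end{equation*}

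    \noindent Let $\eta\to0$ and apply \eqref{eq:Psi}.
\end{proof}

\subsection{Survival probabilities}

The \emph{Plancherel growth process} passes from $\mu\vdash m$ to a diagram $\lambda$ with one more box with probability $d_{\lambda}/((m+1)d_{\mu})$. Let $p_s(\mu)$ be the probability that, starting from $\mu$, the diagram has at most $n$ rows after $s$ steps. Equivalently, $p_s(\mu)$ is the proportion of the dimension of
\begin{equation*}
    \operatorname{Ind}_{S_m\times S_s}^{S_{m+s}}(S^{\mu}\boxtimes\CC S_s)
\end{equation*}

\noindent contributed by constituents with at most $n$ rows. Every constituent of the module induced from $S^{\mu}\boxtimes S^{\zeta}$ is labelled by a diagram containing $\zeta$, so
\begin{equation}\label{eq:monotone}
    p_s(\mu)\leq u_s.
\end{equation}

\noindent By the branching rule, the restriction of $e_m$ to $S_{m-s}$ is
\begin{equation}\label{eq:restrict}
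    e_m|_{S_{m-s}}=\frac{1}{(m-s)!}\sum_{\mu\in Y_{m-s}}p_s(\mu)d_{\mu}\chi_{\mu}.
\end{equation}

For a function $f$ on $Y_m$, write $\avg{f}{m}=t_m^{-1}\sum_{\mu\in Y_m}d_{\mu}^2f(\mu)$. Evaluating \eqref{eq:restrict} at the identity gives
\begin{equation}\label{eq:mean}
    \avg{p_s}{m}=u_{m+s}/u_m.
\end{equation}

We need two formulas. For $\lambda\in Y_m$ put $l_i=\lambda_i+n-i$ for $i\in[1,n]$, so that $d_{\lambda}=m!\prod_{i<j}(l_i-l_j)/\prod_il_i!$. The hook length formula shows that the probability of adding a box in row $n+1$ is
\begin{equation}\label{eq:q}
    q(\lambda):=1-p_1(\lambda)=\prod_{i=1}^n\frac{l_i}{l_i+1}.
\end{equation}

\noindent If $\mu$ is obtained from $\lambda$ by removing a box from row $i$, then
\begin{equation}\label{eq:remove}
    \frac{d_{\mu}}{d_{\lambda}}=\frac{l_i}{m}\prod_{j\neq i}\frac{l_i-1-l_j}{l_i-l_j}\leq\frac{i\,l_i}{m}.
\end{equation}

\noindent Indeed, the factors with $j>i$ lie in $[0,1]$, and those with $j<i$ are at most $1+1/(i-j)$.

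\begin{lemma}\label{lem:concentration}
    We have
    \begin{equation}\label{eq:variance}
        0\leq\avg{p_1^2}{m}-\avg{p_2}{m}\leq\frac{n(1+\log n)}{m+1}\avg{p_1}{m}.
    \end{equation}

    \noindent Moreover, $\avg{|p_s-p^s|}{m}\to0$ for each fixed $s\geq0$.
\end{lemma}

\begin{proof}
    Suppose $\lambda\in Y_{m+1}$ is obtained from $\mu$ by adding a box in row $i$, and let the numbers $l_j$ be those of $\lambda$. By \eqref{eq:q} we have $q(\mu)=q(\lambda)(1-l_i^{-2})$, so $0\leq p_1(\mu)-p_1(\lambda)\leq l_i^{-2}$. Now
    \begin{equation*}
        \avg{p_1^2-p_2}{m}=\frac{1}{(m+1)t_m}\sum_{\lambda\in Y_{m+1}}d_{\lambda}^2\sum_{\mu\subset\lambda}\frac{d_{\mu}}{d_{\lambda}}\big(p_1(\mu)-p_1(\lambda)\big),
    \end{equation*}

    \noindent where $\mu$ runs over $Y_m$. The $l_i$ which occur in the inner sum are distinct positive integers, so by \eqref{eq:remove} that sum lies between $0$ and $n(1+\log n)/(m+1)$. Together with \eqref{eq:mean} this proves \eqref{eq:variance}.

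    The right hand side of \eqref{eq:variance} tends to $0$, because $n\leq2\sqrt m$ eventually. By \eqref{eq:mean} and Lemma~\ref{lem:ratio} we have $\avg{p_1}{m}\to p$ and $\avg{p_2}{m}\to p^2$. Hence $\avg{(p_1-p)^2}{m}\to0$, which is the second claim for $s=1$. Conditioning on the first step of the process gives
    \begin{equation*}
        \avg{|p_{s+1}-p^sp_1|}{m}\leq\frac{u_{m+1}}{u_m}\avg{|p_s-p^s|}{m+1},
    \end{equation*}

    \noindent and the general case follows by induction.
\end{proof}

Since $m$-cycles all have the same sign, $Q$ cannot distinguish a function from its twist by the sign character, up to a scalar. So we will need to know that few diagrams in $Y_m$ have their transpose in $Y_m$. Let $\beta$ be the indicator function of the diagrams $\mu\in Y_m$ with $\mu_1\leq n$.

\begin{lemma}\label{lem:box}
    We have $\avg{\beta}{m}\to0$.
\end{lemma}

\begin{proof}
    If $\kappa=\infty$ then eventually $m>n^2$ and $\beta=0$. Suppose $\kappa<\infty$. The support of $\beta$ is closed under transposition. For $\mu$ in this support, $q(\mu')$ is the probability of adding a box to $\mu$ in column $n+1$. It vanishes unless $\mu_1=n$. In that case the resulting diagram $\lambda\in Y_{m+1}$ has $l_1=2n$, and \eqref{eq:remove} gives
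    \begin{equation*}
        d_{\mu}^2\,q(\mu')=\frac{d_{\mu}d_{\lambda}}{m+1}\leq\frac{2n\,d_{\lambda}^2}{(m+1)^2}.
    \end{equation*}

    \noindent Summing over $\mu$ and transposing, we get $\avg{\beta q}{m}\leq2n/(m+1)\to0$. On the other hand $\avg{\beta q}{m}=(1-p)\avg{\beta}{m}+o(1)$ by Lemma~\ref{lem:concentration}, and $p<1$.
\end{proof}

\section{Compressions of hook characters}\label{sec:hooks}

In this section we approximate $mPQP$ in the norm $\|\cdot\|_2$ by the compression of a function of the form \eqref{eq:Da}.

\subsection{A measure on permutations}

Since $P$ is a projection, $\sum_{\rho}e_m(\rho)^2=u_m$. So
\begin{equation}
    \nu(\rho)=e_m(\rho)^2/u_m
\end{equation}

\noindent is a conjugation invariant probability measure on $S_m$. Write $\EE_{\nu}$ for the average over $\rho$ with respect to $\nu$. Expanding the trace in the basis of permutations shows that for any functions $\phi$ and $\psi$,
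\begin{equation}\label{eq:twoP}
    \tau(P\phi P\psi)=\EE_{\nu}\,\EE\,\phi(\sigma)\psi(\sigma\rho).
\end{equation}

\begin{lemma}\label{lem:nu}
    Fix $s\geq0$.
    \begin{enumerate}[label=(\roman*)]
        \item\label{item:nu1} $\nu(S_{m-s})\to p^s$.
        \item\label{item:nu2} $\sum_{\rho\in S_{m-s}}\sgn(\rho)\nu(\rho)\to0$.
        \item\label{item:nu3} There is $\delta>0$ such that the permutations moving at most $\delta m$ letters have total measure $o(1/m)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \eqref{eq:restrict}, \eqref{eq:mean} and orthogonality of characters, for any $s\leq m$,
    \begin{equation}\label{eq:nuS}
        \nu(S_{m-s})=\frac{\avg{p_s^2}{m-s}}{\avg{p_s}{m-s}},\qquad\sum_{\rho\in S_{m-s}}\sgn(\rho)\nu(\rho)=\frac{\avg{p_s(\mu)p_s(\mu')}{m-s}}{\avg{p_s}{m-s}}.
    \end{equation}

    \noindent The second numerator lies between $0$ and $\avg{\beta}{m-s}$. If $\kappa<\infty$ then $p>0$, and \ref{item:nu1} and \ref{item:nu2} follow from Lemmas~\ref{lem:concentration} and~\ref{lem:box}. If $\kappa=\infty$ then that numerator is eventually zero, and for $s\geq1$ we deduce from \eqref{eq:variance} and \eqref{eq:mean} that
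    \begin{equation*}
        \nu(S_{m-s})\leq\nu(S_{m-1})\leq\frac{u_{m+1}}{u_m}+\frac{n(1+\log n)}{m}\longrightarrow0.
    \end{equation*}

    For \ref{item:nu3}, choose $0<\delta_0<\frac12$ with $(1-\delta_0)\kappa>\frac14$. By Theorem~\ref{thm:LIS}\ref{item:lower} and monotonicity, there is $c>0$ such that eventually $u_{m-k}\leq e^{-cm}$ for all $k\leq\delta_0m$. Choose $0<\delta\leq\delta_0$ so small that $k=\lfloor\delta m\rfloor$ satisfies $\binom{m}{k}\leq e^{cm/2}$. By \eqref{eq:nuS} and \eqref{eq:monotone} we have $\nu(S_k)\leq u_{m-k}$. A permutation moving at most $k$ letters lies in one of $\binom mk$ conjugates of $S_k$, so the measure in question is at most $e^{-cm/2}$.
\end{proof}

\subsection{Hooks}

For $0\leq j\leq m-1$, let $\chi_j$ be the character of the $j$th exterior power of the $(m-1)$-dimensional reflection representation of $S_m$. These are the irreducible characters labelled by hooks. For $0\leq y\leq1$ define
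\begin{equation}
    \phi_y=\sum_{j=0}^{m-1}(-y)^j\chi_j.
\end{equation}

\noindent Then $\phi_y(\sigma)$ is the determinant of $1-y\sigma$ on the reflection representation. Hence
\begin{equation}\label{eq:phi}
    \phi_1=mQ,\qquad\phi_y=\frac{1}{1-y}\prod_{k\geq1}(1-y^k)^{N_k}\quad\text{for }y<1.
\end{equation}

\noindent By \eqref{eq:twoP} and the orthogonality relations, the operators $P\chi_jP$ are pairwise orthogonal for the trace form, and
\begin{equation}\label{eq:omega}
    \omega_j:=\|P\chi_jP\|_2^2=\binom{m-1}{j}^{-1}\EE_{\nu}\,\chi_j(\rho).
\end{equation}

\noindent In particular $0\leq\omega_j\leq1$.

\begin{lemma}\label{lem:omega}
    For each fixed $j$ we have $\omega_j\to p^j$ and $\omega_{m-1-j}\to0$. Moreover,
    \begin{equation*}
        \sum_{j=0}^{m-1}\omega_j\longrightarrow\frac{1}{1-p}.
    \end{equation*}
\end{lemma}

\begin{proof}
    By \eqref{eq:phi}, $\chi_j$ is a polynomial in $N_1,\ldots,N_j$ whose only term of top degree is $N_1^j/j!$. So $\chi_j=\binom{N_1}{j}+O(m^{j-1})$ uniformly on $S_m$. Conjugation invariance of $\nu$ gives
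    \begin{equation}\label{eq:fixed}
        \EE_{\nu}\binom{N_1}{j}=\binom{m}{j}\nu(S_{m-j}),
    \end{equation}

    \noindent so $\omega_j\to p^j$ by Lemma~\ref{lem:nu}\ref{item:nu1}. Since $\chi_{m-1-j}=\sgn\cdot\chi_j$, the same argument with Lemma~\ref{lem:nu}\ref{item:nu2} shows that $\omega_{m-1-j}\to0$.

    To control the sum we use a beta integral, as in Boccara's formula for products of cycles \cite{Boc80}. For $x\in[0,1]$ set
    \begin{equation}\label{eq:g}
        g(x)=\sum_{j=0}^{m-1}\omega_j\binom{m-1}{j}x^j(1-x)^{m-1-j}.
    \end{equation}

    \noindent Then $\sum_j\omega_j=m\int_0^1g(x)\,dx$. By \eqref{eq:omega}, $g(x)$ is the average of the determinant of $(1-x)+x\rho$, so
    \begin{equation*}
        g(x)=\EE_{\nu}\prod_{k\geq1}\big((1-x)^k-(-x)^k\big)^{N_k(\rho)}.
    \end{equation*}

    \noindent Put $z=\max\{x,1-x\}$. A fixed point of $\rho$ contributes a factor $1$, and a cycle of length $k\geq2$ contributes a factor of absolute value at most $z^{k-1}\leq z^{k/2}$. Lemma~\ref{lem:nu}\ref{item:nu3} therefore gives $0\leq g(x)\leq z^{\delta m/2}+o(1/m)$ uniformly in $x$. So for fixed $T>0$,
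    \begin{equation*}
        0\leq m\int_{T/m}^{1-T/m}g(x)\,dx\leq\frac{4}{\delta}e^{-\delta T/2}+o(1).
    \end{equation*}

    Now fix $v\in[0,T]$. At $x=v/m$ the binomial weights in \eqref{eq:g} converge to the Poisson weights $e^{-v}v^j/j!$. As $0\leq\omega_j\leq1$, the first part of the lemma yields $g(v/m)\to e^{-(1-p)v}$, and in the same way $g(1-v/m)\to0$. By bounded convergence, the two remaining intervals contribute $\int_0^Te^{-(1-p)v}\,dv+o(1)$ to $m\int_0^1g$. Let $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:approx}
    For each fixed $y\in[0,1)$,
    \begin{equation*}
        \|mPQP-P\phi_yP\|_2^2\longrightarrow\sum_{j\geq1}(1-y^j)^2p^j\leq(1-y)^2\sum_{j\geq1}j^2p^j.
    \end{equation*}
\end{proposition}

\begin{proof}
    The left hand side equals $\sum_j(1-y^j)^2\omega_j$. By Lemma~\ref{lem:omega} the tail $\sum_{j>L}\omega_j$ converges to $p^{L+1}/(1-p)$ for each $L$, so we may pass to the limit term by term.
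\end{proof}

\section{Products of compressions}\label{sec:product}

In this section we prove Proposition~\ref{prop:product}, so we assume that $\kappa<\infty$ and hence $0<p<1$. We factor the function $D_a$ through operators that delete cycles, and show that $P$ can be moved past these operators at the cost of powers of $p$.

\subsection{Deleting cycles}

A \emph{cycle set} $\pi$ is a set of cycles on pairwise disjoint subsets of $[1,m]$; cycles of length one are allowed. Write $\supp\pi$ for the union of these subsets, $|\pi|$ for its size, and $\pi^c$ for its complement. The \emph{type} of $\pi$ is the sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$ where $\alpha_k$ is the number of $k$-cycles in $\pi$. Put
\begin{equation*}
    |\alpha|=\sum_kk\alpha_k,\qquad z_{\alpha}=\prod_kk^{\alpha_k}\alpha_k!.
\end{equation*}

\noindent There are $(m)_{|\alpha|}/z_{\alpha}$ cycle sets of type $\alpha$.

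Let $Q_{\pi}$ be the indicator function of the permutations that have every member of $\pi$ as a cycle, and let $N_{\alpha}$ be the sum of $Q_{\pi}$ over all $\pi$ of type $\alpha$. Then
\begin{equation}\label{eq:moments}
    N_{\alpha}=\prod_k\binom{N_k}{\alpha_k},\qquad\EE\,Q_{\pi}=\frac{1}{(m)_{|\pi|}},\qquad\EE\,N_{\alpha}\leq\frac{1}{z_{\alpha}}.
\end{equation}

For any set $I\supseteq\supp\pi$, define
\begin{equation*}
    A_{\pi}:H_I\longrightarrow H_{I\setminus\supp\pi},\qquad(A_{\pi}f)(\sigma)=f(\pi\sqcup\sigma).
\end{equation*}

\noindent Clearly $A_{\pi}^*A_{\pi}=Q_{\pi}$. By the branching rule $A_{\pi}$ maps the image of $P$ into the image of $P$, so
\begin{equation}\label{eq:invariant}
    PA_{\pi}P=A_{\pi}P,\qquad PA_{\pi}^*P=PA_{\pi}^*.
\end{equation}

\noindent By \eqref{eq:restrict}, $A_{\pi}PA_{\pi}^*$ is the central operator acting on the block of $\mu$ by the scalar $p_{|\pi|}(\mu)$.

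Two cycle sets $\pi$ and $\pi'$ are \emph{compatible} if $\pi\cup\pi'$ is a cycle set. In that case $Q_{\pi}Q_{\pi'}=Q_{\pi\cup\pi'}$ and $A_{\pi}A_{\pi'}^*=A_{\pi'\setminus\pi}^*A_{\pi\setminus\pi'}$. Otherwise both products are zero.

\subsection{The commutation relation}

Fix two types $\alpha$ and $\alpha'$. In this subsection $\pi$ and $\pi'$ range over the cycle sets of these types. Define operators $H_{(\pi')^c}\to H_{\pi^c}$ by
\begin{equation}
    T_{\pi\pi'}=A_{\pi}PA_{\pi'}^*,\qquad U_{\pi\pi'}=p^{|\pi\cap\pi'|}\,PA_{\pi}A_{\pi'}^*P.
\end{equation}

\begin{lemma}\label{lem:commutation}
    We have $\sum_{\pi,\pi'}\|T_{\pi\pi'}-U_{\pi\pi'}\|_2^2\to0$.
\end{lemma}

\begin{proof}
    Let $\gamma$ range over the types with $\gamma_k\leq\min\{\alpha_k,\alpha'_k\}$ for all $k$, and put
    \begin{equation*}
        w_{\gamma}=|\alpha|+|\alpha'|-|\gamma|,\qquad C_{\gamma}=\frac{1}{z_{\gamma}\,z_{\alpha-\gamma}\,z_{\alpha'-\gamma}},\qquad\Gamma=\sum_{\gamma}C_{\gamma}\,p^{|\gamma|}.
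    \end{equation*}

    \noindent There are $C_{\gamma}(m)_{w_{\gamma}}$ compatible pairs $(\pi,\pi')$ for which $\pi\cap\pi'$ has type $\gamma$, and each has $|\pi\cup\pi'|=w_{\gamma}$. We expand the square and treat the three resulting sums in turn.

    \emph{The cross term.} By \eqref{eq:invariant} we have $T_{\pi\pi'}=PT_{\pi\pi'}P$. Therefore
    \begin{equation*}
        \tau(T_{\pi\pi'}^*U_{\pi\pi'})=p^{|\pi\cap\pi'|}\,\tau(A_{\pi'}PA_{\pi}^*A_{\pi}A_{\pi'}^*)=p^{|\pi\cap\pi'|}\,\EE\,Q_{\pi}Q_{\pi'}.
    \end{equation*}

    \noindent By \eqref{eq:moments}, the sum of these numbers is exactly $\Gamma$ for large $m$.

    \emph{The term in $U$.} Only compatible pairs contribute. Take one with $\pi\cap\pi'$ of type $\gamma$, and write $g=|\gamma|$, $w=w_{\gamma}$, $s=|\alpha|-g$ and $s'=|\alpha'|-g$, so that $w=s+s'+g$. Then
    \begin{align*}
        \|U_{\pi\pi'}\|_2^2&=p^{2g}\,\tau\big((A_{\pi'\setminus\pi}PA_{\pi'\setminus\pi}^*)(A_{\pi\setminus\pi'}PA_{\pi\setminus\pi'}^*)\big)\\
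        &=p^{2g}\,\frac{t_{m-w}}{t_m}\avg{p_{s'}p_s}{m-w}.
    \end{align*}

    \noindent By Lemma~\ref{lem:ratio}, $(m)_w\,t_{m-w}/t_m\to p^{-w}$, and by Lemma~\ref{lem:concentration} the average tends to $p^{s+s'}$. So $\|U_{\pi\pi'}\|_2^2=(p^g+o(1))/(m)_w$, and the sum over all pairs tends to $\Gamma$.

    \emph{The term in $T$.} It remains to show that this is at most $\Gamma+o(1)$. We have $\|T_{\pi\pi'}\|_2^2=\tau(PQ_{\pi}PQ_{\pi'})$, so by \eqref{eq:twoP},
    \begin{equation}\label{eq:Tsum}
        \sum_{\pi,\pi'}\|T_{\pi\pi'}\|_2^2=\EE_{\nu}\sum_{\pi,\pi'}\EE\,Q_{\pi}(\sigma)Q_{\pi'}(\sigma\rho).
    \end{equation}

    \noindent Fix $\rho$ and write $I=\supp\pi$ and $J=\supp\pi'$. The condition $Q_{\pi}(\sigma)Q_{\pi'}(\sigma\rho)=1$ prescribes the values of $\sigma$ on the set $Z=I\cup\rho(J)$, so its probability is either $0$ or $1/(m)_{|Z|}$. A given set $Z$ arises from a bounded number of pairs $(\pi,\pi')$, because $I\subseteq Z$ and $J\subseteq\rho^{-1}(Z)$.

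    First consider the pairs for which $I\cap J$ contains a letter $i$ with $\rho(i)\neq i$. Then $Z$ contains both $i$ and $\rho(i)$. There are at most $m^{k-1}$ sets of size $k$ containing such a pair of letters. So these pairs $(\pi,\pi')$ contribute $O(1/m)$, uniformly in $\rho$.

    Now suppose that $\rho$ fixes $I\cap J$ pointwise and that some $\sigma$ satisfies the condition. Then $\sigma(I)=I$ and $\sigma\rho(J)=J$, so $\sigma$ maps $I\cap\rho(J)$ bijectively onto $I\cap J$. The second set is contained in the first, so they are equal. Thus $I\cap J$ is a union of cycles of $\sigma$, and $\sigma$ agrees with $\sigma\rho$ on it. It follows that $\pi$ and $\pi'$ are compatible and that $I\cap J=\supp(\pi\cap\pi')$. If $\pi\cap\pi'$ has type $\gamma$, then $|Z|=w_{\gamma}$. The number of such pairs is at most $C_{\gamma}N_1(\rho)^{|\gamma|}m^{w_{\gamma}-|\gamma|}$.

    Hence \eqref{eq:Tsum} is at most $\sum_{\gamma}C_{\gamma}\,\EE_{\nu}(N_1/m)^{|\gamma|}+O(1/m)$. By \eqref{eq:fixed} and Lemma~\ref{lem:nu}\ref{item:nu1}, this tends to $\Gamma$.
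\end{proof}

Define a function on $S_m$ by
\begin{equation}
    N_{\alpha}\star N_{\alpha'}=\sum_{\pi,\pi'}p^{|\pi\cap\pi'|}Q_{\pi}Q_{\pi'}.
\end{equation}

\begin{lemma}\label{lem:polynomial}
    We have $\|PN_{\alpha}PN_{\alpha'}P-P(N_{\alpha}\star N_{\alpha'})P\|_1\to0$.
\end{lemma}

\begin{proof}
    Let $B_{\alpha}:H_m\to\bigoplus_{\pi}H_{\pi^c}$ be the operator with components $A_{\pi}P$. Then $B_{\alpha}^*B_{\alpha}=PN_{\alpha}P$, so $\|B_{\alpha}\|_4^4\leq\EE\,N_{\alpha}^2$ by \eqref{eq:norms}. This is bounded by \eqref{eq:moments}, since $N_{\alpha}^2$ is a fixed linear combination of functions of the form $N_{\gamma}$. The same applies to $B_{\alpha'}$.

    Let $T$ and $U$ be the block matrices with entries $T_{\pi\pi'}$ and $U_{\pi\pi'}$. Using \eqref{eq:invariant} we find
    \begin{equation*}
        B_{\alpha}^*TB_{\alpha'}=PN_{\alpha}PN_{\alpha'}P,\qquad B_{\alpha}^*UB_{\alpha'}=P(N_{\alpha}\star N_{\alpha'})P.
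    \end{equation*}

    \noindent By H\"older's inequality, the norm in the statement is at most $\|B_{\alpha}\|_4\|T-U\|_2\|B_{\alpha'}\|_4$. This tends to $0$ by Lemma~\ref{lem:commutation}.
\end{proof}

\subsection{Exponentials}

Write $a^{\alpha}=\prod_ka_k^{\alpha_k}$, so that $D_a=\sum_{\alpha}a^{\alpha}N_{\alpha}$. If $a$ is non-negative then \eqref{eq:moments} gives $\EE\,D_a\leq\exp\sum_ka_k/k$. Applying this to the sequence $2a_k+a_k^2$, we get
\begin{equation}\label{eq:L2}
    \EE\,D_a^2\leq\exp\sum_{k\geq1}\frac{2a_k+a_k^2}{k}\qquad\text{for }a\geq0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
    Each cycle of a permutation belongs to neither, one, or both of $\pi$ and $\pi'$. Summing over these four possibilities gives
    \begin{equation}\label{eq:starsum}
        \sum_{\alpha,\alpha'}a^{\alpha}b^{\alpha'}N_{\alpha}\star N_{\alpha'}=D_{a*b}.
    \end{equation}

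    \noindent So the claim is a sum of instances of Lemma~\ref{lem:polynomial}, and we only need to control the tails uniformly in $m$.

    Choose $\theta>1$ such that $c_k=\theta^k(|a_k|+|b_k|)$ still decays exponentially. By \eqref{eq:L2} there is a constant $C$ with $\EE\,D_c^2\leq C$ for all $m$. Let $D_a^{(M)}$ and $D_b^{(M)}$ be the sums of the terms with $|\alpha|\leq M$ in the expansions of $D_a$ and $D_b$. Pointwise on $S_m$ we have
    \begin{equation*}
        |D_a|\leq D_c,\qquad|D_a^{(M)}|\leq D_c,\qquad|D_a-D_a^{(M)}|\leq\theta^{-M}D_c,
    \end{equation*}

    \noindent and likewise for $b$. By \eqref{eq:norms} and H\"older's inequality,
    \begin{equation*}
        \|PD_aPD_bP-PD_a^{(M)}PD_b^{(M)}P\|_1\leq2C\theta^{-M}.
    \end{equation*}

    \noindent Since $0\leq N_{\alpha}\star N_{\alpha'}\leq N_{\alpha}N_{\alpha'}$, the terms of \eqref{eq:starsum} with $|\alpha|>M$ or $|\alpha'|>M$ have a sum of absolute value at most $\theta^{-M}D_c^2$. Applying Lemma~\ref{lem:polynomial} to the finitely many other terms, we obtain
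    \begin{equation*}
        \limsup\|PD_aPD_bP-PD_{a*b}P\|_1\leq3C\theta^{-M}.
    \end{equation*}

    \noindent Let $M\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we combine Propositions~\ref{prop:product} and~\ref{prop:approx} to bound the kernel of $QP$. Let $K$ be the orthogonal projection onto the space of functions in the image of $P$ that vanish on every $m$-cycle. Then $PK=K$ and $QK=0$, and by Lemma~\ref{lem:rank},
\begin{equation}\label{eq:K}
    \frac{c_{m-1}(M_n)}{t_m(n)}=1-\tau(K).
\end{equation}

\begin{proposition}\label{prop:kernel}
    Along any supercritical sequence, $\tau(K)\to0$.
\end{proposition}

\begin{proof}
    Suppose first that $\kappa=\infty$, so $p=0$. Since $\phi_0=1$, Proposition~\ref{prop:approx} with $y=0$ gives
    \begin{equation*}
        \tau(K)=\|(P-mPQP)K\|_2^2\leq\|P-mPQP\|_2^2\longrightarrow0.
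    \end{equation*}

    Now suppose $\kappa<\infty$. Below, $C_1,C_2,C_3$ are constants depending only on $p$. Fix $y\in(0,1)$ and define exponentially decaying sequences
    \begin{equation*}
        a_k=\frac{y^k}{1-p^ky^k},\qquad b_k=-y^k.
    \end{equation*}

    \noindent Then $a*b=0$, and $D_b=(1-y)\phi_y$ by \eqref{eq:phi}. As $D_0=1$, Proposition~\ref{prop:product} gives
    \begin{equation*}
        \|(1-y)PD_aP\phi_yP-P\|_1\longrightarrow0.
    \end{equation*}

    \noindent Multiply on the right by $K$ and take the trace. Since $QPK=0$, we get
    \begin{align*}
        \tau(K)&=(1-y)\,\tau\big(PD_aP\,(P\phi_yP-mPQP)\,K\big)+o(1)\\
        &\leq(1-y)\,\|PD_aP\|_2\,\|P\phi_yP-mPQP\|_2+o(1).
    \end{align*}

    By Proposition~\ref{prop:approx}, the last norm is at most $C_1(1-y)+o(1)$. For the other one, observe that $0\leq a_k\leq y^k+p^k/(1-p)$, and so $2a_k+a_k^2\leq3y^k+C_2p^k$. By \eqref{eq:norms} and \eqref{eq:L2},
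    \begin{equation*}
        \|PD_aP\|_2^2\leq\exp\sum_{k\geq1}\frac{3y^k+C_2p^k}{k}=(1-y)^{-3}(1-p)^{-C_2}.
    \end{equation*}

    \noindent Altogether $\limsup\tau(K)\leq C_3(1-y)^{1/2}$. This holds for every $y<1$, so $\tau(K)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By \eqref{eq:trivial} we have $u_{m+1}\leq c_m(M_n)/m!\leq1$. If $m\leq(\frac14-\varepsilon)n^2$ then $u_{m+1}\to1$ uniformly by Theorem~\ref{thm:LIS}\ref{item:upper}. This proves the first case.

    If the second case failed, there would be a sequence of pairs $(m,n)$ with $m\to\infty$ and $m\geq(\frac14+\varepsilon)n^2$ along which $c_m(M_n)/t_{m+1}(n)$ stays away from $1$. It has a subsequence on which $m/n^2$ converges in $(\frac14,\infty]$. The corresponding pairs $(m+1,n)$ form a supercritical sequence, contradicting \eqref{eq:K} and Proposition~\ref{prop:kernel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
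    As above, it suffices to consider a supercritical sequence. By Theorem~\ref{thm:main}, the ratio in question is asymptotic to $r_{m+1}$. If $\kappa<\infty$ then $r_{m+1}\sim pm$ by Lemma~\ref{lem:ratio}, which is the claim.

    If $\kappa=\infty$ we must show that $r_{m+1}\sim n^2$. We may assume that $n$ is constant or tends to infinity. The first case is part of Lemma~\ref{lem:ratio}. In the second, the same lemma shows that for any fixed $\kappa_0>\frac14$ we eventually have
    \begin{equation*}
        n^2\geq r_{m+1}\geq r_{\lfloor\kappa_0n^2\rfloor}\sim n^2\Big(\frac{4\kappa_0}{4\kappa_0+1}\Big)^2.
    \end{equation*}

    \noindent Let $\kappa_0\to\infty$.
\end{proof}

\begin{remark}\label{rem:window}
    In both ranges of Theorem~\ref{thm:main}, the codimension is asymptotic to the upper bound $\min\{m!,\,t_{m+1}(n)\}$ of \eqref{eq:trivial}. The two terms of this minimum cross inside the window $m=(\frac14+o(1))n^2$. There $p$ tends to $1$, the estimates in Sections~\ref{sec:hooks} and~\ref{sec:proof} degenerate, and we do not know whether the upper bound remains asymptotically sharp.
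\end{remark}

\end{document}
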